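\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oL}{\overline{L}}
\newcommand{\XF}{\mathfrak{X}_c(\mathcal{F})}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tan}{Tan}

\title[Leaf closures via adapted frames]{The Closure of a Singular Riemannian Foliation via Adapted Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Molino-Alexandrino-Radeschi (MAR) Theorem: on a complete Riemannian manifold, the leaf closures of a singular Riemannian foliation again form a singular Riemannian foliation. We consider the closed set of orthonormal frames that move a normal slice without changing the leaf closure of any of its points. Arguing as in the closed subgroup theorem, we lift every direction tangent to a leaf closure to this set. Differentiating the exponential map along the lift gives the required smooth vector field. The proof uses no linearization, no auxiliary connection or metric, and no structure theory of regular Riemannian foliations.
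\end{abstract}

\maketitle

\section{Introduction}

In this paper we derive the Molino-Alexandrino-Radeschi (MAR) Theorem from the definitions and textbook Riemannian geometry. The theorem says that if $\cF$ is a singular Riemannian foliation of a complete Riemannian manifold $M$, then so is the family $\overline{\cF}$ of closures of its leaves. We prove all of its parts: the closures partition $M$, they are submanifolds, they are spanned by smooth vector fields, and they satisfy the condition on geodesics.

Recall that a partition $\cF$ of $M$ into connected, injectively immersed submanifolds, the \emph{leaves}, is a \emph{singular Riemannian foliation} (SRF) if it has two properties. It is \emph{smooth}: each vector tangent to a leaf is a value of a smooth local vector field tangent to all the leaves. It is also \emph{transnormal}: a geodesic that is orthogonal to a leaf at one time is orthogonal to the leaves at all times.

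Molino \cite{molino} proved the theorem for regular foliations through his structure theory. By applying that theory to the strata of an SRF, he showed that $\overline{\cF}$ is always a transnormal partition into submanifolds, and he conjectured its smoothness. Alexandrino and Radeschi \cite{ar2} proved the conjecture. They linearize $\cF$ around a leaf closure, build a connection and a new metric on the normal bundle, and reduce the problem to orbit-like foliations. That case rests on their analytic theorem about isometric flows on orbit spaces \cite{ar1}.

De Melo and Struchiner \cite{ms} removed the dependence on \cite{ar1}, and theirs is the simplest earlier proof we know. They lift the linearized foliation to the frame bundle of the normal bundle. The lift is regular by \cite[Thm.~4.1]{aims}, they show that it is Riemannian using the foliated connection of \cite[Sec.~5]{ar2}, and they apply Molino's structure theory to it. Both proofs thus depend on the regular theory, the stratification, the homothetic transformation lemma, the linearized foliation and the foliated connection.

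Our approach needs none of these. Let $\nu_p$ be the normal space at $p$ to the leaf through $p$. A linear isometry $A\colon T_pM\to T_qM$ moves the slice at $p$ by
\[
\exp(v)\longmapsto\exp(Av),\qquad v\in\nu_p .
\]
This expression is smooth in $(A,v)$, however singular $\cF$ may be. Consider the closed set $C$ of those $A$ that keep $\nu_p$ normal to the leaves and keep each point of the slice in its leaf closure. The derivative of the expression along any limit of secants of $C$ is automatically smooth, and it is tangent to the leaf closures. We never need to know that $C$ is a manifold, only that it has enough such limits.

The proof has three steps:
\begin{itemize}
\item In Section \ref{sec:geodesics} we show, by a computation with Jacobi fields, that there are isometries $A$ as above for all $q$ in the leaf of $p$.
\item In Section \ref{sec:frames} we prove the key statement, Theorem \ref{thm:lift}: every direction tangent to the leaf closure at $p$ lifts to a direction tangent to $C$.
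\item In Section \ref{sec:MAR} we turn these lifts into vector fields and deduce the MAR Theorem.
\end{itemize}
Section \ref{sec:linear} is not part of the proof. It records a consequence for the linear foliations studied in \cite{ms}.

Several ingredients are known, and we reprove them so that all the work is visible. Lemma \ref{lem:equidistant} and the passage from equidistance to transnormality are classical \cite[Ch.~6]{molino}. Lemma \ref{lem:curves} is a variant of the invariance criterion of Nagumo \cite{nagumo}; see also \cite{brezis}. Proposition \ref{prop:transport} is a weak form of equifocality \cite{at}, \cite[Sec.~4]{lt}, together with the fact that linearized flows are isometric on normal spaces \cite{mr}. Its proof takes the cotangent point of view found, for instance, in \cite{ns}. Taking closures in a space of frames goes back to Molino, and to Salem's Myers-Steenrod theorem for pseudogroups \cite{salem}; frames are also central in \cite{aims,ms}. Spreading a vector field from a slice by leafwise flows appears in \cite{ar1}. Finally, Theorem \ref{thm:lift} and the submanifold chart in Theorem \ref{thm:MAR} are modelled on the proof of the closed subgroup theorem of von Neumann and Cartan. Our contribution is to run that argument directly on the set $C$ of a singular foliation.

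\section{Leaf Closures and Normal Geodesics}\label{sec:geodesics}

This section gives a criterion for a curve to stay in a leaf closure, and applies it to the endpoints of a family of normal geodesics.

Throughout Sections \ref{sec:geodesics}--\ref{sec:MAR}, $\cF$ is an SRF on a complete Riemannian manifold $M$, which we may assume connected. We write $L_x$ for the leaf through $x$, $\oL_x$ for its closure, and $\nu_x=(T_xL_x)^\perp$. Let $\XF$ be the space of compactly supported smooth vector fields tangent to the leaves. Its values at $x$ fill $T_xL_x$. Hence the set
\[
\nu=\bigcup_{x\in M}\nu_x=\{v\in TM:\langle X,v\rangle=0\text{ for all }X\in\XF\}
\]
is closed in $TM$. A geodesic is \emph{normal} if its velocity lies in $\nu$ at one time, and hence at all times.

A field $X\in\XF$ restricts to a smooth field on each leaf, so an integral curve of $X$ spends an open set of times in each leaf, and therefore stays in one. Thus the flow of $X$ restricts to diffeomorphisms of each leaf. The group generated by these flows is transitive on each leaf, since its orbits are open in the leaf.

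We will use twice the fact that a locally Lipschitz function on an interval is constant if its derivative vanishes wherever it exists.

\begin{lemma}\label{lem:equidistant}
For every leaf $L$, the function $f=d(\cdot,\oL)$ is constant on each leaf closure. The leaf closures partition $M$.
\end{lemma}

\begin{proof}
The flows of $\XF$ preserve $\oL$, so $\oL$ is a union of leaves. On these $f$ vanishes. Let $c$ be a smooth curve in any other leaf, and fix $s$. Take a minimizing geodesic to $c(s)$ from a nearest point $z\in\oL$. It is orthogonal to $L_z\subset\oL$, hence normal, hence orthogonal to $c'(s)$. The first variation formula gives $f(c(s+h))\le f(c(s))+o(|h|)$ for $h$ of either sign. So the derivative of $f\circ c$ vanishes wherever it exists. Therefore $f$ is constant on leaves and, by continuity, on their closures.

If $x\in\oL$, then $\oL_x\subset\oL$. Conversely, $d(\cdot,\oL_x)$ is constant on $\oL$ and vanishes at $x$, so $\oL\subset\oL_x$.
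\end{proof}

We write $x\sim y$ when $\oL_x=\oL_y$. Since we do not yet know that leaf closures are manifolds, we use the usual substitute for their tangent spaces.

\begin{definition}[Tangent Cone]
Let $Z$ be a subset of a manifold $N$ and let $x\in Z$. The \emph{tangent cone} $\Tan_xZ$ consists of the vectors $w\in T_xN$ for which there are $z_n\in Z$ and positive numbers $t_n\to0$ with $z_n=x+t_nw+o(t_n)$ in a chart.
\end{definition}

By Taylor's formula the chart does not matter, and for a smooth map $F$,
\begin{equation}\label{eq:cone}
F(Z)\subset Z'\quad\Longrightarrow\quad dF(\Tan_xZ)\subset\Tan_{F(x)}Z'.
\end{equation}
The tangent cone of an embedded submanifold is its tangent space, and $T_xL_x\subset\Tan_x\oL_x$. If $x$ is not isolated in $Z$, then $\Tan_xZ\ne\{0\}$, by compactness of the unit sphere.

\begin{lemma}\label{lem:curves}
A smooth curve $c$ with $c'(s)\in\Tan_{c(s)}\oL_{c(s)}$ for all $s$ lies in a single leaf closure.
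\end{lemma}

\begin{proof}
Let $f$ be the distance to a leaf closure that meets $c$. For each $s$ there are $z_n\in\oL_{c(s)}$ and positive $t_n\to0$ with $d(c(s+t_n),z_n)=o(t_n)$. Since $f$ is Lipschitz and $f(z_n)=f(c(s))$ by Lemma \ref{lem:equidistant}, we get $f(c(s+t_n))-f(c(s))=o(t_n)$. So the derivative of $f\circ c$ vanishes wherever it exists, and $f\circ c\equiv0$.
\end{proof}

\begin{proposition}\label{prop:transport}
If $p$ and $q$ lie in the same leaf, there is a linear isometry $A$ of $\nu_p$ onto $\nu_q$ such that $\exp(Av)\sim\exp(v)$ for all $v\in\nu_p$.
\end{proposition}

\begin{proof}
Such isometries can be composed, so we may assume that $q=\phi_1(p)$, where $\phi_s$ is the flow of some $X\in\XF$. We transport $v\in\nu_p$ as a covector, defining $v(s)\in T_{\phi_s(p)}M$ by
\[
\langle v(s),d\phi_s(u)\rangle=\langle v,u\rangle\qquad\text{for all }u\in T_pM.
\]
As $\phi_s$ restricts to a diffeomorphism of $L_p$, the map $v\mapsto v(s)$ is a linear isomorphism $\nu_p\to\nu_{\phi_s(p)}$. Differentiating covariantly and using $\frac{D}{ds}d\phi_s(u)=\nabla_{d\phi_s(u)}X$, we obtain
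\begin{equation}\label{eq:transport}
\langle v'(s),u\rangle=-\langle v(s),\nabla_uX\rangle\qquad\text{for all }u\in T_{\phi_s(p)}M.
\end{equation}

Fix $s$. Along the normal geodesic $\gamma(t)=\exp(tv(s))$ consider the Jacobi field $J(t)=\partial_s\exp(tv(s))$, which has $J(0)=X$ and $J'(0)=v'(s)$. Let $K$ be the Jacobi field of any variation $\gamma_r$ of $\gamma$ through normal geodesics. Differentiating $\langle X,\gamma_r'(0)\rangle=0$ at $r=0$ gives
\[
\langle X,K'(0)\rangle+\langle\nabla_{K(0)}X,v(s)\rangle=0.
\]
By \eqref{eq:transport}, this says that
\begin{equation}\label{eq:wronskian}
\langle J,K'\rangle-\langle J',K\rangle=0
\end{equation}
at $t=0$. The left side is constant by the Jacobi equation, so \eqref{eq:wronskian} holds for all $t$. We apply it to two variations.
\begin{enumerate}[a)]
\item Take $\gamma_r(t)=\gamma(t+r)$. Then $K=\gamma'$ and $K'=0$, and \eqref{eq:wronskian} at $t=0$ reads $\langle v'(s),v(s)\rangle=0$.
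\item For $w\in\nu_{\gamma(1)}$, take the geodesics with $\gamma_r(1)=\gamma(1)$ and $\gamma_r'(1)=\gamma'(1)+rw$. They are normal because $\nu_{\gamma(1)}$ is a vector space. Then $K(1)=0$ and $K'(1)=w$, and \eqref{eq:wronskian} at $t=1$ reads $\langle J(1),w\rangle=0$.
\end{enumerate}
By a), the map $Av=v(1)$ is an isometry. By b), the velocity $J(1)$ of the curve $s\mapsto\exp(v(s))$ is always tangent to the leaves. Lemma \ref{lem:curves} then gives $\exp(Av)\sim\exp(v)$.
\end{proof}

\section{Adapted Frames}\label{sec:frames}

This section introduces a closed set of frames over a leaf closure and shows that tangent directions lift to it.

Fix $p\in M$. We view the orthonormal frame bundle $\pi\colon P\to M$ as the manifold of all linear isometries $A\colon T_pM\to T_xM$, with $\pi(A)=x$. The compact group $\mathrm{O}(T_pM)=\pi^{-1}(p)$ acts on the right by composition, and $\pi$ is proper. Let $I\in P$ be the identity of $T_pM$. The kernel of $d\pi$ at $I$ is the space of skew-symmetric endomorphisms of $T_pM$.

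\begin{definition}[Adapted Frame]
A frame $A\in P$ is \emph{adapted} if
\[
Av\in\nu\quad\text{and}\quad\exp(Av)\sim\exp(v)\qquad\text{for all }v\in\nu_p.
\]
We denote by $C$ the set of adapted frames, and put $G=C\cap\pi^{-1}(p)$.
\end{definition}

\begin{lemma}\label{lem:frames}
The adapted frames have the following properties:
\begin{enumerate}[i)]
\item $C$ is closed in $P$, and $\pi(C)=\oL_p$;
\item $G$ is a subgroup of $\mathrm{O}(T_pM)$, and $CG\subset C$;
\item if $\xi\in\Tan_IC$ and $d\pi(\xi)=0$, then $e^{t\xi}\in G$ for all $t\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The set $C$ is closed because $\nu$ and the sets $\oL_{\exp(v)}$ are closed. Taking $v=0$ shows that $\pi(C)\subset\oL_p$. The isometries of Proposition \ref{prop:transport} extend to frames, so $L_p\subset\pi(C)$. Finally, $\pi(C)$ is closed because $\pi$ is proper.

ii) An element $g\in G$ maps $\nu_p$ into itself, hence onto itself. For $A\in C$ and $v\in\nu_p$ we get $Agv\in\nu$ and $\exp(Agv)\sim\exp(gv)\sim\exp(v)$. Likewise $g^{-1}v\in\nu_p$ and $\exp(g^{-1}v)\sim\exp(gg^{-1}v)=\exp(v)$.

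iii) Let $v\in\nu_p$. For $X\in\XF$, the smooth function $A\mapsto\langle X(\pi(A)),Av\rangle$ vanishes on $C$. By \eqref{eq:cone}, its derivative along $\xi$, which is $\langle X(p),\xi v\rangle$, is zero. Thus $\xi$ preserves $\nu_p$, and so does $e^{t\xi}$.

Next, the smooth map $A\mapsto\exp(Av)$ sends $C$ into $\oL_{\exp(v)}$. By \eqref{eq:cone},
\[
(d\exp_p)_v(\xi v)\in\Tan_{\exp(v)}\oL_{\exp(v)}\qquad\text{for all }v\in\nu_p.
\]
Replacing $v$ by $e^{t\xi}v$, we see that the curve $t\mapsto\exp(e^{t\xi}v)$ satisfies the hypothesis of Lemma \ref{lem:curves}. Hence $\exp(e^{t\xi}v)\sim\exp(v)$.
\end{proof}

We come to the key statement.

\begin{theorem}\label{thm:lift}
For every $w\in\Tan_p\oL_p$ there is $\xi\in\Tan_IC$ with $d\pi(\xi)=w$.
\end{theorem}

\begin{proof}
Choose $q_n\in\oL_p$ and positive $t_n\to0$ with $q_n=p+t_nw+o(t_n)$ in a chart. Embed $P$ smoothly in a Euclidean space. By Lemma \ref{lem:frames}, the set $C\cap\pi^{-1}(q_n)$ is compact and nonempty. Let $A_n$ be a point of it \emph{nearest to $I$}, and put $r_n=|A_n-I|$.

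Since $\pi$ is proper and $C$ is closed, we may pass to a subsequence along which $A_n\to g\in G$. The frames $A_ng^{-1}$ are adapted, lie over $q_n$ and converge to $I$. By the choice of $A_n$, it follows that $r_n\to0$.

Suppose that $r_n/t_n\to\infty$. Along a subsequence, $(A_n-I)/r_n$ converges to some $\zeta\in\Tan_IC$, and $d\pi(\zeta)=\lim(q_n-p)/r_n=0$. By parts ii) and iii) of Lemma \ref{lem:frames}, $A_ne^{-r_n\zeta}$ is an adapted frame over $q_n$. Now $A_n=I+r_n\zeta+o(r_n)$, and the differential at $(I,I)$ of the action $P\times\mathrm{O}(T_pM)\to P$ is addition. Therefore
\[
|A_ne^{-r_n\zeta}-I|=o(r_n),
\]
which contradicts the choice of $A_n$ for large $n$.

So $r_n/t_n$ has a bounded subsequence. Along a further subsequence, $(A_n-I)/t_n$ converges to some $\xi\in\Tan_IC$, and $d\pi(\xi)=\lim(q_n-p)/t_n=w$.
\end{proof}

\section{Closure of Singular Riemannian Foliations}\label{sec:MAR}

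This section converts the lifts of Theorem \ref{thm:lift} into vector fields on $M$. These fields give both the manifold structure of the leaf closures and the smoothness of $\overline{\cF}$.

\begin{theorem}\label{thm:extension}
Let $p\in M$ and $w\in\Tan_p\oL_p$. There is a smooth vector field $Y$ on a neighborhood $U$ of $p$ such that $Y(p)=w$ and $Y(x)\in\Tan_x\oL_x$ for all $x\in U$.
\end{theorem}

\begin{proof}
Choose $X_1,\dots,X_m\in\XF$ whose values at $p$ form a basis of $T_pL_p$. For $u\in\R^m$ let $\phi_u=\phi^{X_1}_{u_1}\circ\dots\circ\phi^{X_m}_{u_m}$ be the composition of their flows. By the inverse function theorem, $(u,v)\mapsto\phi_u(\exp(v))$ is a diffeomorphism from a neighborhood of the origin in $\R^m\times\nu_p$ onto a neighborhood $U$ of $p$. In these coordinates, define the smooth map
\[
\Phi\colon P\times U\to M,\qquad\Phi\big(A,\phi_u(\exp(v))\big)=\phi_u(\exp(Av)).
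\]
It satisfies $\Phi(I,x)=x$ and $\Phi(A,p)=\pi(A)$. Since $\phi_u$ preserves each leaf, it also satisfies $\Phi(A,x)\in\oL_x$ for all $A\in C$.

Take $\xi$ as in Theorem \ref{thm:lift} and set $Y(x)=d\Phi_{(I,x)}(\xi,0)$. This is a smooth vector field on $U$ with $Y(p)=d\pi(\xi)=w$. Applying \eqref{eq:cone} to $\Phi(\cdot,x)$ gives $Y(x)\in\Tan_x\oL_x$.
\end{proof}

\begin{theorem}[Molino-Alexandrino-Radeschi]\label{thm:MAR}
The leaf closures of a singular Riemannian foliation on a complete Riemannian manifold $M$ are embedded submanifolds, and they form a singular Riemannian foliation of $M$ for the same metric.
\end{theorem}

\begin{proof}
The leaf closures are connected, and they partition $M$ by Lemma \ref{lem:equidistant}. Three properties remain.

\smallskip
\noindent\textbf{1) The leaf closures are embedded submanifolds.}
Let $p\in M$, and choose $w_1,\dots,w_k\in\Tan_p\oL_p$ forming a basis of the linear span $W$ of this cone. Let $D$ be an embedded disc through $p$ with $T_pM=W\oplus T_pD$. Then $\Tan_p(D\cap\oL_p)\subset T_pD\cap W=\{0\}$, so $p$ is isolated in $D\cap\oL_p$. Shrink $D$ so that $D\cap\oL_p=\{p\}$.

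Extend each $w_i$ to a field $Y_i$ by Theorem \ref{thm:extension}. Their local flows define a diffeomorphism
\[
\Psi(s,z)=\phi^{Y_1}_{s_1}\circ\dots\circ\phi^{Y_k}_{s_k}(z)
\]
from a neighborhood of $(0,p)$ in $\R^k\times D$ onto a neighborhood of $p$ in $M$. By Lemma \ref{lem:curves}, $\Psi(s,z)\sim z$. Hence $\Psi(s,z)\in\oL_p$ if and only if $z=p$, and $\Psi$ gives a submanifold chart for $\oL_p$ at $p$. As $p$ is arbitrary, every leaf closure is an embedded submanifold, of constant dimension because it is connected.

\smallskip
\noindent\textbf{2) $\overline{\cF}$ is smooth.}
By 1), $\Tan_x\oL_x=T_x\oL_x$ for all $x$. Smoothness is now exactly Theorem \ref{thm:extension}.

\smallskip
\noindent\textbf{3) $\overline{\cF}$ is transnormal.}
Let $\gamma\colon\R\to M$ be a unit speed geodesic, and let $S$ be the set of $t$ with $\gamma'(t)\perp T_{\gamma(t)}\oL_{\gamma(t)}$. If $t\notin S$, then by 2) some local field $Y$ tangent to $\overline{\cF}$ has $\langle Y,\gamma'\rangle\ne0$ at $t$, hence near $t$. So $S$ is closed.

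To see that $S$ is open, suppose after a shift of parameter that $0\in S$. Since $Z=\oL_{\gamma(0)}$ is a closed embedded submanifold, the tubular neighborhood theorem gives $d(\gamma(t),Z)=|t|$ for small $|t|$. By Lemma \ref{lem:equidistant}, every $y\in\oL_{\gamma(t)}$ then satisfies $d(y,\gamma(0))\ge d(y,Z)=|t|$. So the segment of $\gamma$ between $0$ and $t$ is a shortest path from $\gamma(0)$ to $\oL_{\gamma(t)}$, and it meets that submanifold orthogonally. Thus $S$ is open, and it is either empty or all of $\R$.
\end{proof}

\section{Linear Foliations}\label{sec:linear}

In \cite{ms} the MAR Theorem is deduced from a closure theorem for linear foliations that admit a compatible foliated connection \cite[Thm.~3.2]{ms}. This section shows that the deduction can now be reversed, with no regularity assumption on the lift to the frame bundle. Recall that a vector field on a vector bundle is \emph{linear} if its flow maps fibers linearly to fibers, and that a vector field is \emph{foliated} for a regular foliation if its flow preserves the tangent distribution.

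\begin{corollary}
Let $\cF_B$ be a regular Riemannian foliation on a complete manifold $B$, and let $E\to B$ be a Euclidean vector bundle. Let $\cM$ be an involutive sheaf of modules of vector fields on $E$, locally generated by finitely many linear fields whose flows preserve the fiber metric. Suppose that $E$ has a linear connection for which the horizontal lift $W$ of a local field on $B$ lies in $\cM$ when the field is tangent to $\cF_B$, and satisfies $[W,\cM]\subset\cM$ when the field is foliated. Then the closures of the leaves of $\cM$ form a smooth foliation.
\end{corollary}

\begin{proof}
Give $E$ the metric for which the horizontal spaces and the fibers are orthogonal and carry the metric of $B$ and the fiber metric. A unit speed curve $e(t)$ of finite length projects into a compact set. There $\frac{d}{dt}|e|^2\le2|e|+c|e|^2$ for a constant $c$, so the curve stays in a compact set. Hence $E$ is complete, and by Theorem \ref{thm:MAR} it suffices to check transnormality. We use the Hamiltonian argument of \cite{ns}.

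Let $h_X$ be the function on $T^*E$ given by evaluation on a vector field $X$, with the sign convention $\{h_X,h_Y\}=h_{[X,Y]}$. Since $\cF_B$ is Riemannian, $B$ has local orthonormal frames of foliated fields. Let $W_i$ be the horizontal lifts of such a frame. The geodesic Hamiltonian is $H=\frac12\sum_ih_{W_i}^2+\frac12Q$, where $Q$ is the squared norm of the restriction of a covector to the fiber. The flows of the local generators $X_a$ preserve $Q$, so
\[
\{h_{X_a},H\}=\sum_ih_{W_i}\,h_{[X_a,W_i]}.
\]
The right side is a combination of the $h_{X_b}$ with smooth coefficients. Along a geodesic $\gamma$, the functions $\langle X_a,\gamma'\rangle$ therefore locally solve a homogeneous linear system of differential equations. Hence the set of times at which $\gamma$ is orthogonal to the leaves is open and closed.
\end{proof}

\end{document}
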